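\documentclass[12pt]{amsart}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{corollary}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\PP}{\mathbb P}
\newcommand{\pa}{\partial}
\newcommand{\Om}{\Omega}
\newcommand{\ve}{\varepsilon}
\newcommand{\bx}{\mathbf x}
\newcommand{\by}{\mathbf y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fp}{\mathfrak p}
\newcommand{\cL}{\mathcal L}
\newcommand{\cZ}{\mathcal Z}

\begin{document}
\title[The sub-Riemannian parabolic Poisson kernel]{Sharp estimates of the Poisson kernel for the sub-Riemannian heat equation without an outer ball condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

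\begin{abstract}
Let $L$ be the heat operator of an arbitrary system of H\"ormander vector fields. We prove that, in a cylinder over any bounded Euclidean Lipschitz domain, the $L$-parabolic measure and the measure $d\sigma_X\times dt$ are mutually absolutely continuous, with a square integrable Poisson kernel. Over a $C^{1,1}$ domain the kernel is cubically integrable. In step two this estimate is scale invariant, and it solves the initial-Dirichlet problem in $L^p$ for $p\ge 3/2$ on every $C^{1,1}$ domain. These exponents are optimal. In higher step, a reverse H\"older inequality holds on every smooth domain with corkscrews, and it can fail for all exponents without them.
\end{abstract}
\maketitle

\section{Introduction}

This paper is about the lateral boundary behavior of solutions of $Lu=0$ in a cylinder $D_T=\Om\times(0,T)$, where
\[
L=-\cL-\pa_t,\qquad \cL=\sum_{j=1}^m X_j^\star X_j .
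\]
Here $\Om\subset\R^n$, $n\ge3$, is bounded, open and connected, and $X=\{X_1,\dots,X_m\}$ are $C^\infty$ vector fields whose Lie algebra has rank $n$ at every point. The words Lipschitz, $C^{1,1}$ and smooth always have their Euclidean meaning. If $\Om$ is Lipschitz, with outer normal $\nu$ and surface measure $\sigma$, the $X$-perimeter measure is
\[
d\sigma_X=W\,d\sigma,\qquad W=\Big(\sum_j\langle X_j,\nu\rangle^2\Big)^{1/2}.
\]
Points where $W=0$ are called characteristic. We put $S=\pa\Om\times\R$, $S_T=\pa\Om\times(0,T)$ and $d\mu=d\sigma_X\times ds$, and we write $\omega^{\bx}$ for the $L$-parabolic measure with pole $\bx=(x,t)$.

For the classical heat equation, Fabes and Salsa \cite{FS} extended Dahlberg's theorem \cite{Da} to Lipschitz cylinders: the Poisson kernel $K=d\omega^{\bx}/d\mu$ exists and satisfies a reverse H\"older inequality with exponent $2$. For H\"ormander systems, Garofalo and Munive \cite[Theorem 1.3]{GM} obtained mutual absolute continuity of $\omega^{\bx}$ and $\mu$, and reverse H\"older inequalities with every exponent, under four hypotheses:
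\begin{enumerate}
\item[1)] $\Om$ is $C^\infty$;
\item[2)] $\Om$ is $NTA$ for the Carnot--Carath\'eodory distance $d$;
\item[3)] $\Om$ satisfies the uniform outer $X$-ball condition;
\item[4)] $\sigma_X$ is upper $1$-Ahlfors regular.
\end{enumerate}
Their work builds on the stationary theory of Capogna, Garofalo and Nhieu \cite{CGN1,CGN2}; see also Lanconelli and Uguzzoni \cite{LU}. Hypothesis 3) makes the horizontal gradient of the Green function bounded. Jerison \cite{J} had shown that without it this fails already for paraboloids in the Heisenberg group.

The results beyond 3) that we know of concern stationary equations in Heisenberg groups. Orponen and Villa \cite{OV} solved the $L^2$ Dirichlet problem in flag domains of $\mathbb H^1$. Recently Cao \cite{Cao} proved that harmonic measure is $A_\infty$ on every chord-arc domain of $\mathbb H^k$, $k\ge2$, even for variable coefficients. This allows boundaries much rougher than ours, but gives no explicit exponent. It also does not cover all Lipschitz domains, since a Euclidean cone may be a cusp for $d$.

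Our first theorem removes 2), 3) and 4) from the absolute continuity statement of \cite{GM}, and weakens 1) to Lipschitz regularity. We set $K=0$ where $W=0$.

\begin{thm}\label{T:lip}
Let $\Om$ be Lipschitz and $\bx=(x,t)\in D_T$. Then $\omega^{\bx}$ and $\mu$ are mutually absolutely continuous on $\pa\Om\times(0,t)$, and
\begin{equation}\label{L2}
\int_0^t\int_{\pa\Om}K(\bx;y,s)^2\,d\sigma(y)\,ds<\infty .
\end{equation}
If $\Om$ is $C^{1,1}$, then $P=KW=d\omega^{\bx}/(d\sigma\times ds)$ is bounded on $S_T$, and consequently $K(\bx;\cdot)\in L^3(S_T,\mu)$.
\end{thm}

Note that the measure in \eqref{L2} is $\sigma$, which is larger than $\sigma_X$ up to a constant. To state scale invariant estimates we need some terminology. Balls for $d$ are denoted by $B_d(y,r)$.

\begin{definition}
A $C^{1,1}$ domain is \emph{of type at most two} if at each boundary point one of the fields $X_i$, $[X_i,X_j]$ is transversal to $\pa\Om$. A Lipschitz domain is \emph{transversal} if near each boundary point it has the form $\{\phi>0\}$, with $\phi$ Lipschitz and $\sum_ja_jX_j\phi\ge1$ a.e.\ for some constants $a_j$. A domain has \emph{exterior} (resp.\ \emph{interior}) \emph{corkscrews} if, for all $y\in\pa\Om$ and all small $r$, the set $B_d(y,r)\setminus\overline\Om$ (resp.\ $B_d(y,r)\cap\Om$) contains a $d$-ball of radius $cr$, with $c>0$ fixed.
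\end{definition}

If $X$ has step two, every $C^{1,1}$ domain is of type at most two. If $X$ is the standard basis, every Lipschitz domain is transversal. The outer $X$-ball condition is Poincar\'e's outer sphere condition, with superlevel sets of the fundamental solution of $\cL$ in the role of balls \cite[Definition 4.1]{GM}.

For $\by=(y,s)$ let $d_p(\bx,\by)=\max\{d(x,y),|t-s|^{1/2}\}$, let $C_r(\by)$ be the $d_p$-ball of radius $r$, and set
\[
\Delta_r(\by)=S\cap C_r(\by),\qquad \fm(y,r)=r\,|B_d(y,r)| .
\]

\begin{thm}\label{T:RH}
Suppose that one of the following holds:
\begin{enumerate}
\item[(i)] $\Om$ is $C^{1,1}$ and of type at most two;
\item[(ii)] $\Om$ is a transversal Lipschitz domain;
\item[(iii)] $\Om$ is $C^\infty$ and has interior and exterior corkscrews;
\item[(iv)] $\Om$ is $C^\infty$ and satisfies the uniform outer $X$-ball condition.
\end{enumerate}
Then there are constants $A,C,R_1$ and an exponent $q$, with
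\[
q>3\ \text{in (i)},\qquad q>2\ \text{in (ii)},\qquad q>1\ \text{in (iii)},\qquad q=\infty\ \text{in (iv)},
\]
such that for $\by\in S$, $0<r<R_1$ and every pole $\bx\in(\Om\times\R)\setminus C_{Ar}(\by)$,
\begin{equation}\label{RH}
\Big(\frac1{\fm(y,r)}\int_{\Delta_r(\by)}K(\bx;\cdot)^q\,d\mu\Big)^{1/q}
\le\frac C{\fm(y,r)}\int_{\Delta_{Ar}(\by)}K(\bx;\cdot)\,d\mu .
\end{equation}
For $q=\infty$ the left side means the essential supremum. In all cases $\mu(\Delta_r(\by))\le C\fm(y,r)$, and in cases (i)--(iii) the two quantities are comparable.
\end{thm}

\begin{corollary}\label{C:NTA}
Assume in addition that $\Om$ is $NTA$, and fix $x\in\Om$ and $\theta>0$. Then for $\bx=(x,T)$, $0<s<T-\theta$ and small $r$, inequality \eqref{RH} holds with $A=1$ and with $\mu(\Delta_r(\by))$ in place of $\fm(y,r)$.
\end{corollary}

One has to keep $s$ away from $T$ here even for the classical heat equation, because $K$ vanishes to infinite order as $s\uparrow T$. Case (iv) recovers the inequalities of \cite{GM} without hypothesis 4), and in the form \eqref{RH} also without 2). In fact 4) holds on every smooth domain (Lemma \ref{L:poly}); for earlier estimates of this kind see \cite{CG}. In a Carnot group of step two every $C^{1,1}$ domain is $NTA$ \cite{MM}, so there the corollary holds with $q>3$ under no other assumption.

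For $\alpha>0$ let $\Gamma_\alpha(\by)=\{\bx\in D_T:d_p(\bx,\by)<(1+\alpha)d(x,\pa\Om)\}$ and $N_\alpha u(\by)=\sup_{\Gamma_\alpha(\by)}|u|$.

\begin{thm}\label{T:Lp}
Let $\Om$ and $q$ be as in Theorem \ref{T:RH}, let $q'$ be the conjugate exponent, and let $q'<p<\infty$. For $f\in L^p(S_T,\mu)$, the function $H_f(\bx)=\int_{S_T}K(\bx;\cdot)f\,d\mu$ solves $Lu=0$ in $D_T$ with zero initial values and converges nontangentially to $f$ at $\mu$-a.e.\ point. Moreover,
\begin{equation}\label{NT}
\|N_\alpha H_f\|_{L^p(S_T,\mu)}\le C\|f\|_{L^p(S_T,\mu)}\qquad\text{for every }\alpha>0,
\end{equation}
with $C=C(X,\Om,T,p,\alpha)$. The range includes all finite $p\ge3/2$ in case (i), $p\ge2$ in case (ii), and $p>1$ in case (iv).
\end{thm}

The exponent $2$ in (ii) is already optimal for the classical heat equation. The last theorem shows that the exponents in Theorem \ref{T:lip} and in (i) are optimal too, and that the geometric hypothesis in (iii) cannot be dropped.

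\begin{thm}\label{T:sharp}
{\rm(a)} For every $\ve>0$ there is a bounded $C^\infty$ domain in $\mathbb H^1$ such that, for every $\bx\in D_T$, the kernel $K(\bx;\cdot)$ belongs neither to $L^{2+\ve}(S_T,d\sigma\times ds)$ nor to $L^{3+\ve}(S_T,\mu)$. In particular, for each $p<3/2$ some nonnegative $f\in L^p(S_T,\mu)$ on a smooth domain has $H_f(\bx)=\infty$.

{\rm(b)} There are a H\"ormander system in $\R^4$ and a bounded $C^\infty$ domain for which \eqref{RH} fails for every $q>1$, and \eqref{NT} fails for every $p<\infty$.
\end{thm}

We do not determine the best exponent in case (iii).

As in the proof of Dahlberg's theorem by Jerison and Kenig \cite{JK}, the starting point is a Rellich identity. For vector fields it contains the term $\int X_jv\,[X_j,\pa_n]v$, which the energy does not control. We show that $Xv\in H^s$ up to the boundary for every $s<1/2$, whether or not there are characteristic points. Subellipticity then puts $v$ in $H^{1-s}$ for some $s<1/2$, and this is exactly what the commutator term requires. The $H^s$ estimate uses translations in a cone of directions, an idea familiar from Savar\'e's work on Lipschitz domains \cite{Sa} and from one-sided Wiener--Hopf factors \cite{Es}.

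The paper is arranged as follows. Sections \ref{S:pre} and \ref{S:dir} contain the geometric and potential theoretic background. The boundary estimate is proved in Section \ref{S:green}, and Theorem \ref{T:lip} in Section \ref{S:ac}. Section \ref{S:RH} treats Theorems \ref{T:RH} and \ref{T:Lp}, and Section \ref{S:sharp} the examples.

\section{Preliminaries}\label{S:pre}

Unless otherwise stated, $c$ and $C$ depend only on $X$ and $\Om$, and all radii $r,R$ are smaller than a threshold with the same dependence. Euclidean balls are written $\B(z,\rho)$, and $\B_\rho=\B(0,\rho)$. We fix $\kappa$ such that the commutators $X_{[I]}$ of length $|I|\le\kappa$ span $\R^n$ near $\overline\Om$. We use freely that $|B_d(y,r)|$ is doubling \cite{NSW}.

\subsection{Scaling maps}
A pair $(Y,J)$, made of vector fields $Y_1,\dots,Y_m$ and a positive function $J$ on a ball, is \emph{normalized} if $Y_j$, $J$, $1/J$ are bounded in every $C^k$, and at each point some $n$ commutators $Y_{[I]}$, $|I|\le\kappa$, have determinant bounded away from zero. All bounds are to depend only on $X$ and $\Om$. For a normalized pair on $\B_4$, Kohn's proof \cite{Ko} of H\"ormander's estimate gives uniform $\ve,C>0$ with
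\begin{equation}\label{sub}
\|w\|_{s+\ve}\le C\big(\|Yw\|_s+\|w\|_s\big),\qquad 0\le s\le\tfrac12,\quad \operatorname{supp}w\subset\B_3 ,
\end{equation}
where $\|\cdot\|_s$ is the norm of $H^s(\R^n)$.

The next result is due to Nagel, Stein and Wainger \cite{NSW}; for the uniform bounds see Street \cite[Chapter 3]{St}.

\begin{thm}\label{T:NSW}
For $y\in\overline\Om$ and small $r$ there is a diffeomorphism $\Phi$ of $\B_3$ onto an open set, with $\Phi(0)=y$ and $B_d(y,r)\subset\Phi(\B_{1/2})$, such that:
\begin{enumerate}
\item[(a)] $Y_j=\Phi^*(rX_j)$ and $J=|\det D\Phi|/|B_d(y,r)|$ form a normalized pair;
\item[(b)] $B_d(\Phi(u),c\rho r)\subset\Phi(\B(u,\rho))\subset B_d(\Phi(u),C\rho^{1/\kappa}r)$ for balls $\B(u,\rho)$ in the domain;
\item[(c)] $|\pa^\alpha\Phi|\le C_\alpha r^{|\alpha|}$ for $|\alpha|\ge1$.
\end{enumerate}
\end{thm}

Property (c) is immediate from the formula $\Phi(u)=\exp\big(c\sum_iu_i(Cr)^{|I_i|}X_{[I_i]}\big)y$. By a \emph{chart at $(y,r)$} we mean any diffeomorphism $\Phi$ defined on $\B_2$ that satisfies $\Phi(0)=y$, $B_d(y,r)\subset\Phi(\B_1)$, (a) and (b). We fix $A_1\ge2$ with $\Phi(\B_2)\subset B_d(y,A_1r)$. Since $\sigma_X$ is the variation of the vector measure $(X_j1_\Om)_j$,
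\begin{equation}\label{per}
\Phi^*(d\sigma_X)=r^{-1}|B_d(y,r)|\,J\,W_Y\,d\sigma .
\end{equation}
Here $\sigma$ and $W_Y$ are the surface measure and the angle function of $\Phi^{-1}(\pa\Om)$ relative to $Y$.

\subsection{The boundary in a chart}
An \emph{$M$-epigraph} is a set which, in suitable orthonormal coordinates, equals $U=\{u_n>\psi(u')\}$ with $|\nabla\psi|\le M$ on $\R^{n-1}$. It is \emph{regular} if also $|D^2\psi|\le M$ a.e.

\begin{lemma}\label{L:epi}
In cases (i) and (ii) there are $M$ and $\rho\in(0,1/2)$ with the following property. If $y\in\pa\Om$, $\Phi$ is the map of Theorem \ref{T:NSW} and $z\in\B_1\cap\Phi^{-1}(\pa\Om)$, then $\Phi^{-1}(\Om)$ agrees in $\B(z,\rho)$ with an $M$-epigraph. In case (i) the epigraph is regular.
\end{lemma}

\begin{proof}
In case (i) let $\phi$ be a $C^{1,1}$ defining function and $\tilde\phi=\phi\circ\Phi$. By (c), $|D^2\tilde\phi|\le Cr^2$. By (a),
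\[
|\nabla\tilde\phi|\ge c\sum_{|I|\le2}|Y_{[I]}\tilde\phi|=c\sum_{|I|\le2}r^{|I|}|X_{[I]}\phi|\circ\Phi\ge cr^2 .
\]
Apply the implicit function theorem to $\tilde\phi/|\nabla\tilde\phi(z)|$.

In case (ii), $\tilde\phi=r^{-1}\phi\circ\Phi$ is $C$-Lipschitz by (c), and $\sum a_jY_j\tilde\phi\ge1$ a.e. Freezing the coefficients at $z$ gives a constant vector $e$, with $|e|\le C$, such that $\pa_e\tilde\phi\ge1/2$ a.e.\ on a ball of fixed radius around $z$. Hence the zero set there is a Lipschitz graph in the direction $e$.
\end{proof}

By (b) and \eqref{per}, such domains have interior and exterior corkscrews, and
\begin{equation}\label{upper}
\sigma_X(\pa\Om\cap B_d(y,r))\le C\,|B_d(y,r)|/r .
\end{equation}
For smooth domains of higher type we have the following substitute.

\begin{lemma}\label{L:poly}
Let $\Om$ be $C^\infty$ and $y\in\pa\Om$. There are a chart $\Phi$ at $(y,r)$ and a polynomial $\fp$ of degree at most $\kappa$ such that $\Phi^{-1}(\Om)=\{\fp>0\}$ and $\Phi^{-1}(\pa\Om)=\{\fp=0\}$ in $\B_2$. In particular, \eqref{upper} holds.
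\end{lemma}

\begin{proof}
Let $\phi$ be a smooth defining function and $V=\nabla\phi/|\nabla\phi|^2$, so that $V\phi=1$ near $\pa\Om$. Take $\Phi$ from Theorem \ref{T:NSW}, and let $\fp$ be the Taylor polynomial of degree $\kappa$ of $\phi\circ\Phi$ at $0$. By (c), $E=\fp-\phi\circ\Phi$ is $O(r^{\kappa+1})$ in every $C^k$. Writing $V=\sum_{|I|\le\kappa}a_IX_{[I]}$ with smooth $a_I$, we see that
\[
\tilde V=\Phi^*(r^\kappa V)=\sum r^{\kappa-|I|}(a_I\circ\Phi)Y_{[I]}
\]
is bounded in every $C^k$. So $\Theta(u)=\exp\big(r^{-\kappa}E(u)\tilde V\big)u$ fixes $0$ and differs from the identity by $O(r)$ in every $C^k(\B_2)$. Thus $\Phi\circ\Theta$ is a chart, and $\phi\circ\Phi\circ\Theta=\phi\circ\Phi+E=\fp$. By Crofton's formula, the zero set of $\fp$ has area at most $C(n,\kappa)$ in $\B_1$. Now \eqref{per} gives \eqref{upper}.
\end{proof}

\subsection{Gaussian bounds}
After a harmless modification of $X$ away from $\overline\Om$, the heat kernel of $\cL$ satisfies, for bounded times,
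\begin{equation}\label{gauss}
\frac{c\,e^{-Cd(x,y)^2/t}}{|B_d(x,\sqrt t)|}\le p(x,y,t)\le\frac{C\,e^{-cd(x,y)^2/t}}{|B_d(x,\sqrt t)|},
\end{equation}
and nonnegative solutions obey the scale invariant parabolic Harnack inequality \cite{JSC,KS}. Let $\xi_\theta$ be the diffusion generated by $-\cL$, and let $\tau_O$ be its exit time from $O$. Two standard consequences of \eqref{gauss} are
\begin{equation}\label{exit}
\PP^x(\tau_{B_d(x,R)}\le\theta)\le Ce^{-cR^2/\theta},\qquad \sup_{x'}\mathbb E^{x'}\tau_{B_d(x,R)}\le CR^2 .
\end{equation}

\section{Dirichlet problem}\label{S:dir}

Since irregular boundary points may be present, we use the probabilistic description of the Perron solution. For $\bx=(x,t)\in\Om\times\R$, the measure $\omega^{\bx}$ is the law of the point where the path $(\xi_\theta,t-\theta)$, started at $\bx$, first meets $S$. Its restriction to $S_T$ is the lateral part of the $L$-parabolic measure of $D_T$. For a Borel set $E$, the function $\bx\mapsto\omega^{\bx}(E)$ solves $Lu=0$. By the strong maximum principle \cite{Bo}, once it is positive at one point it is positive throughout $\Om$ at all later times.

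Let $S^1_0(\Om)$ be the closure of $C_c^\infty(\Om)$ in the norm $\|w\|_{L^2}+\|Xw\|_{L^2}$. The diffusion killed at $\tau_\Om$ is associated with the form $\int|Xw|^2$ on this space \cite[\S4.4]{FOT}. Let $p_\Om\le p$ be its symmetric kernel. The Green function is $G(\bx;y,s)=p_\Om(x,y,t-s)$ for $y\in\Om$ and $s<t$, and zero otherwise. Dynkin's formula reads
\begin{equation}\label{dynkin}
\int f\,d\omega^{\bx}=f(\bx)+\iint G(\bx;y,s)\,Lf(y,s)\,dy\,ds,\qquad f\in C_c^\infty(\R^{n+1}).
\end{equation}
Away from the pole, $G(\bx;\cdot)$ is a weak solution of the adjoint equation, and its product with a smooth cutoff lies in $L^2(\R;S^1_0(\Om))$. Across $s=t$ this follows from \eqref{gauss} and Caccioppoli's inequality. By \eqref{gauss},
\begin{equation}\label{Gsize}
G(\bx;\by)\le C/|B_d(x,r)|\qquad\text{if } r\le d_p(\bx,\by)\le C .
\end{equation}
All of this applies to any bounded open set. If $\Om$ is smooth, then $G(\bx;\cdot)$ is smooth up to the noncharacteristic part of the boundary \cite{KN,De}. There \eqref{dynkin} and Green's formula give $K=|XG|$, which is the kernel of \cite{GM}.

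The next lemma collects the usual estimates of Bourgain and of Caffarelli, Fabes, Mortola and Salsa in the form we need.

\begin{lemma}\label{L:bour}
Suppose $\Om$ has exterior corkscrews. There are $A_0\ge2$ and $\beta>0$ such that, for $\by\in S$ and $r\le R$,
\begin{align}
\omega^{\bx}(S\setminus\Delta_R(\by))&\le C(r/R)^\beta &&\text{if }\bx\in C_r(\by),\label{decay}\\
\sup_{C_r(\by)}G(\bx;\cdot)&\le C\,\frac{\omega^{\bx}(\Delta_{2A_0r}(\by))}{|B_d(y,r)|}&&\text{if }\bx\notin C_{2A_0r}(\by).\label{cfms}
\end{align}
\end{lemma}

\begin{proof}
Start the path in $\overline{C_r(\by)}$. By \eqref{gauss}, $\xi_{r^2}$ lies in the exterior corkscrew ball with probability at least $2c$. By \eqref{exit}, if $A_0$ is large, the path leaves $C_{A_0r}(\by)$ before $\theta=r^2$ with probability at most $c$. So with probability at least $c$ it meets $S$ before leaving $C_{A_0r}(\by)$. Iterating with the strong Markov property gives \eqref{decay}.

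For \eqref{cfms}, stop the path when it first reaches $\overline{C_{2r}(\by)}$. At such a point $\bx'$, \eqref{Gsize} and what we just proved give
\[
\sup_{C_r(\by)}G(\bx';\cdot)\le C/|B_d(y,r)|\le C\omega^{\bx'}(\Delta_{2A_0r}(\by))/|B_d(y,r)|.
\]
Take expectations.
\end{proof}

\section{Boundary estimates for the Green function}\label{S:green}

In this section $(Y,J)$ is a normalized pair on $\B_4$, $U=\{u_n>\psi(u')\}$ is an $M$-epigraph, and $Q_R=\B_R\times(-R,R)$. Constants may also depend on $M$. Functions on $U$ are extended by zero.

\begin{proposition}\label{P:flux}
Let $v\in L^2(Q_4)$ be a weak solution of
\[
J\pa_tv+\sum_jY_j^\star(JY_jv)=0\quad\text{in }Q_4\cap(U\times\R),
\]
such that $\zeta v\in L^2(\R;S^1_0(U\cap\B_4))$ for every $\zeta\in C_c^\infty(Q_4)$. Then there is a function $k$ on $Q_1\cap(\pa U\times\R)$, vanishing where $W_Y=0$, such that
\begin{equation}\label{flux}
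\iint v\Big(J\pa_tf-\sum_jY_j^\star(JY_jf)\Big)du\,dt=\iint f\,k\,W_Y\,d\sigma\,dt,\qquad f\in C_c^\infty(Q_1),
\end{equation}
and $\|k\|_{L^2(d\sigma\,dt)}\le C\|v\|_{L^2(Q_4)}$. If $U$ is regular, then also $|k|W_Y\le C\|v\|_{L^2(Q_4)}$.
\end{proposition}

We first prove a priori estimates for a regularized problem. For $0<\delta\le1$ let
\begin{equation}\label{Z}
Z=(\sqrt JY_1,\dots,\sqrt JY_m,\delta\pa_1,\dots,\delta\pa_n),\qquad \cZ=\sum_jZ_j^\star Z_j .
\end{equation}
The fields $Z$ satisfy \eqref{sub} uniformly in $\delta$.

\begin{lemma}\label{L:apriori}
Assume $\psi\in C^\infty$. Let $v$ be smooth in $Q_3\cap(\overline U\times\R)$, vanish on $\pa U\times\R$, and solve $J\pa_tv+\cZ v=0$. Then, with $C$ independent of $\delta$ and of the higher derivatives of $\psi$,
\begin{equation}\label{rel}
\iint_{Q_1\cap(\pa U\times\R)}|Zv|^2\,d\sigma\,dt\le C\|v\|^2_{L^2(Q_3)} .
\end{equation}
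If $|D^2\psi|\le M$, then also $W_Z|Zv|\le C\|v\|_{L^2(Q_3)}$ on $Q_1\cap(\pa U\times\R)$.
\end{lemma}

\begin{proof}
Cut off the fields $Z_j$ outside $\B_3$. Decreasing $\ve$ in \eqref{sub}, we may assume $\ve=1/(2\ell+1)$ with $\ell\in\mathbb N$. In Steps 1 and 2, $w$ is smooth on $\overline U$, supported in $\B_2$ and zero on $\pa U$, and $F=1_U\cZ w$. For $s<1/2$ we have $w\in H^{1+s}$ and $F\in H^s$, so all norms below are finite. Put
\[
N_s(w)=\|Zw\|_s+\|w\|_{s+\ve}.
\]

\emph{Step 1: a one-sided fractional derivative.} We claim that, for $\ve\le s<1/2$,
\begin{equation}\label{Hs}
N_s(w)\le C_s\big(\|F\|_{s-\ve}+N_{s-\ve}(w)\big).
\end{equation}
Choose a smooth $\chi_1\ge0$ on the unit sphere, not identically zero, supported in the cone $\{h_n>M|h'|\}$. Choose $0\le\chi_2\in C_c^\infty(\R^n)$ equal to $1$ near $0$. Define
\[
\mathcal Aw(u)=\int\big(w(u)-w(u-h)\big)\frac{\chi_1(h/|h|)\chi_2(h)}{|h|^{n+2s}}\,dh .
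\]
Since $0<2s<1$, $\mathcal A$ is a Fourier multiplier with symbol
\[
a(\xi)=\int(1-e^{-ih\cdot\xi})\chi_1\chi_2|h|^{-n-2s}\,dh
\]
in the class $S^{2s}_{1,0}$. Its real part involves $1-\cos(h\cdot\xi)\ge0$, and $\chi_1$ is positive on an open set. Hence $\operatorname{Re}a(\xi)\ge c(1+|\xi|)^{2s}-C$. Also, $[Z_j,\mathcal A]$ has order $2s$.

Let $\mathcal A_\eta$ be the same integral restricted to $|h|>\eta$. Because $U+h\subset U$ for $h$ in the cone, $\mathcal A_\eta w$ is a Lipschitz function that vanishes outside $U$. Therefore
\[
\int Zw\cdot Z\mathcal A_\eta w=\int F\,\mathcal A_\eta w ,
\]
with no boundary term. The symbols of $\mathcal A_\eta$ are bounded by $C|\xi|^{2s}$, so $\mathcal A_\eta w\to\mathcal Aw$ in $H^{1-s}$ as $\eta\to0$. Using the duality between $H^s$ and $H^{-s}$, we obtain
\[
\sum_j\langle Z_jw,\mathcal AZ_jw\rangle=\langle F,\mathcal Aw\rangle-\sum_j\langle Z_jw,[Z_j,\mathcal A]w\rangle .
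\]
Hence
\[
\|Zw\|_s^2\le C\big(\|Zw\|_0^2+\|F\|_{s-\ve}\|w\|_{s+\ve}+\|Zw\|_s\|w\|_s\big).
\]
Combining this with \eqref{sub} and absorbing gives \eqref{Hs}.

\emph{Step 2: the Rellich identity.} On $\pa U$ the gradient of $w$ is normal, so $\langle Z_j,\nu\rangle\pa_nw=\nu_nZ_jw$. Multiplying $F$ by $\pa_nw$ and integrating by parts,
\[
-\frac12\int_{\pa U}|Zw|^2\nu_n\,d\sigma=\int_UF\,\pa_nw-\sum_j\int_UZ_jw\,[Z_j,\pa_n]w .
\]
We have $-\nu_n\ge(1+M^2)^{-1/2}$. Take $s=\ell\ve$, so that $s<1/2$ and $1-s=s+\ve$. The operators $\pa_n$ and $[Z_j,\pa_n]$ map $H^{1-s}$ to $H^{-s}$. Therefore
\begin{equation}\label{rel2}
\int_{\pa U}|Zw|^2d\sigma\le C\big(\|F\|_{\ell\ve}+N_{\ell\ve}(w)\big)N_{\ell\ve}(w).
\end{equation}

\emph{Step 3: localization.} Fix $t$, and take $\eta,\eta'\in C_c^\infty(\B_2)$ with $\eta'=1$ near $\operatorname{supp}\eta$. For $w=\eta v$ we have
\[
F=-\eta J\pa_tv-2Z\eta\cdot Zv+v\,\cZ\eta .
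\]
Thus $\|F\|_s\le C\big(N_s(\eta'v)+N_s(\eta'\pa_tv)\big)$ for $0\le s<1/2$, and \eqref{Hs} gives
\[
N_s(\eta v)\le C\big(N_{s-\ve}(\eta'v)+N_{s-\ve}(\eta'\pa_tv)\big),\qquad s=\ve,2\ve,\dots,\ell\ve .
\]
Each $\pa_t^iv$ satisfies the same hypotheses as $v$, and $N_0$ is controlled by \eqref{sub}. Iterating with nested cutoffs, and using \eqref{rel2},
\[
\int_{\B_1\cap\pa U}|Zv|^2d\sigma\le C\sum_{i=0}^{\ell+1}\int_{\B_2}\big(|\pa_t^iv|^2+|Z\pa_t^iv|^2\big)\,du .
\]
Testing the equation with $\zeta^2v$ and $\zeta^2\pa_tv$, for space-time cutoffs $\zeta$, bounds $Zv$ and $\pa_tv$ in $L^2$ by the $L^2$ norm of $v$ on a slightly larger cylinder. Apply this repeatedly and integrate in $t$ to get \eqref{rel}.

\emph{Step 4: the regular case.} Estimate \eqref{sub} implies a Sobolev inequality for $Z$. Moser's iteration then gives $\sup_{Q_2}|v|\le C\|v\|_{L^2(Q_3)}$, so we may assume $|v|\le1$ in $Q_2$. Let $\phi=u_n-\psi(u')$. Fix a boundary point $(z,t_0)\in Q_1$ and put $\lambda=|Z\phi(z)|$. Then $0<\lambda\le C$, and $\lambda$ is comparable to $W_Z(z)$. The function $Z\phi$ is $C$-Lipschitz and $|\cZ\phi|\le C$. So for a small fixed $c_1$, the region
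\[
\mathcal R=\{0<\phi<\lambda^2,\ \ |u-z|<c_1\lambda,\ \ 0\le t_0-t<c_1^2\lambda^2\}
\]
lies in $Q_2$, and $|Z\phi|\ge\lambda/2$ there. Consider
\[
b=B\big(1-e^{-\gamma\phi/\lambda^2}\big)+\frac{|u-z|^2+t_0-t}{c_1^2\lambda^2}.
\]
In $\mathcal R$,
\[
\lambda^2(J\pa_t+\cZ)b\ge B\gamma e^{-\gamma\phi/\lambda^2}(\gamma/4-C)-C .
\]
Choose first $\gamma$ and then $B$ large, independently of $\lambda$. Then $b$ is a supersolution and $b\ge|v|$ on the parabolic boundary of $\mathcal R$. Hence $|v|\le b$ in $\mathcal R$. Since $b(z,t_0)=0$, we get $|\pa_\nu v(z,t_0)|\le C\lambda^{-2}$. Finally, $W_Z|Zv|=W_Z^2|\pa_\nu v|$ on the boundary.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P:flux}]
Mollify $\psi$ and add small constants. This gives smooth $\psi_i\ge\psi$ that obey the same bounds as $\psi$, with $\psi_i\to\psi$ uniformly and $\nabla\psi_i\to\nabla\psi$ a.e. Let $U_i\subset U$ be their epigraphs, and let $Z^i$, $\cZ^i$ be given by \eqref{Z} with $\delta=1/i$.

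Fix $\zeta\in C_c^\infty(Q_4)$ equal to $1$ on $Q_3$, and let $F$ be the result of applying the operator in the statement to $\zeta v$ in $U\times\R$. Then $F=0$ in $Q_3$, and $\|F\|_{L^2}\le C\|v\|_{L^2(Q_4)}$ by Caccioppoli's inequality. Solve
\[
J\pa_tv_i+\cZ^iv_i=F\quad\text{in }(U_i\cap\B_4)\times(-4,4)
\]
with zero initial and lateral data. The energy inequality gives $\|v_i\|_{L^2}+\|Z^iv_i\|_{L^2}\le C\|v\|_{L^2(Q_4)}$. Every compact subset of $U$ eventually lies in $U_i$. So any weak limit of $v_i$ in $L^2(-4,4;S^1_0(U\cap\B_4))$ solves the same variational problem as $\zeta v$, and by uniqueness equals $\zeta v$.

By classical parabolic regularity, $v_i$ satisfies the hypotheses of Lemma \ref{L:apriori}. Green's formula gives, for $f\in C_c^\infty(Q_1)$,
\[
\Big|\iint v_i(J\pa_tf-\cZ^if)\Big|\le\iint_{\pa U_i\times\R}|f|\,W_{Z^i}|Z^iv_i|\,d\sigma\,dt .
\]
Apply the lemma and let $i\to\infty$. In the graph coordinates, $W_{Z^i}\to\sqrt JW_Y$ boundedly and a.e. So the left side of \eqref{flux} is bounded in absolute value by
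\[
C\|v\|_{L^2(Q_4)}\|fW_Y\|_{L^2(d\sigma\,dt)},
\]
and in the regular case also by $C\|v\|_{L^2(Q_4)}\|f\|_{L^1(d\sigma\,dt)}$. The Riesz representation theorem completes the proof.
\end{proof}

After a rigid motion, a dilation and a covering in time, the proposition applies in balls of any fixed radius $\rho$, with constants depending on $\rho$.

\begin{corollary}\label{C:chart}
Let $\Phi$ be a chart at $(y,r)$ and let $\Om'\subset\Om$ be open. Suppose $\Phi^{-1}(\Om')$ agrees with an $M$-epigraph $U$ in $\B(z,\rho)\subset\B_2$. Let $G',\omega',\mu'$ refer to $\Om'$. Assume that $\Phi(\B(z,\rho))\times(s-2r^2,s+2r^2)$ does not contain $\bx$, and that $G'(\bx;\cdot)\le g$ there. Then $d\omega'^{\,\bx}=K'd\mu'$ in the set $\mathcal C=\Phi(\B(z,\rho/4))\times(s-r^2,s+r^2)$, and
\[
\int_{\mathcal C}(K')^q\,d\mu'\le C_{M,\rho}\,\fm(y,r)\,(g/r)^q
\]
with $q=2$. If $U$ is regular, this also holds with $q=3$.
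\end{corollary}

\begin{proof}
Apply Proposition \ref{P:flux} to $v(u,\theta)=G'(\bx;\Phi(u),s-r^2\theta)$. In these variables, \eqref{dynkin} and \eqref{flux} give $d\omega'=|B_d(y,r)|\,kW_Y\,d\sigma\,d\theta$. By \eqref{per}, $d\mu'=\fm(y,r)JW_Y\,d\sigma\,d\theta$. Thus $K'=k/(rJ)$. Now use $k^2W_Y\le Ck^2$, or $k^3W_Y\le Cgk^2$ in the regular case.
\end{proof}

\section{Mutual absolute continuity}\label{S:ac}

Lower bounds for $\omega$ will come from comparison with subdomains, in the spirit of David and Jerison \cite{DJ}.

\begin{lemma}\label{L:piece}
Let $\Phi$ be a chart at $(y,r)$, let $U=\{u_n>\psi(u')\}$ be an $M$-epigraph, and let $z\in\pa U$ with $\B(z,\rho)\subset\B_2$. Assume that $\Om'=\Phi(U\cap\B(z,\rho))\subset\Om$. Put $\Gamma=\Phi(\pa U\cap\B(z,\rho/2))$, and let $\mu'$ refer to $\Om'$. There are $\ve_0\in(0,\rho/4)$ and $\eta,c>0$, depending only on $M,\rho,X,\Om$, such that for $t\in\R$ and Borel $E\subset S$,
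\[
\mu'\big((\Gamma\times(t-r^2,t))\setminus E\big)\le\eta\,\fm(y,r)\quad\Longrightarrow\quad\omega^{(x_1,t)}(E)\ge c,
\]
where $x_1=\Phi(z+\ve_0e_n)$. In particular, taking $E=\varnothing$, the $X$-perimeter of $\Om'$ on $\Gamma$ is at least $\eta|B_d(y,r)|/r$.
\end{lemma}

\begin{proof}
Let $\ve_0=\lambda^\kappa$ with $\lambda$ small. The set $\Phi(\B(z,\ve_0)\setminus\overline U)$ has measure at least $c\lambda^{n\kappa}|B_d(y,r)|$ and lies within distance $C\lambda r$ of $x_1$. By \eqref{gauss}, the diffusion started at $x_1$ is in this set at time $\lambda^2r^2$ with probability at least $c\lambda^{n\kappa}$. By \eqref{exit}, it leaves $\Phi(\B(z,\rho/2))$ before that time with probability at most $Ce^{-c/\lambda^2}$. Fixing $\lambda$ small, we conclude that $\omega'(\Gamma\times(t-r^2,t))\ge2c_0>0$, where $\omega'$ is the parabolic measure of $\Om'$ with pole $(x_1,t)$.

Cover $\pa U\cap\B(z,\rho/2)$ by boundedly many balls of radius comparable to $\ve_0$, whose fourfold dilates lie in $\B(z,\rho)$ and at distance at least $c\ve_0$ from $z+\ve_0e_n$. On each of them Corollary \ref{C:chart} applies with $g=C/|B_d(y,r)|$, by \eqref{Gsize}. So the Cauchy--Schwarz inequality gives
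\[
\omega'(F)\le C\big(\mu'(F)/\fm(y,r)\big)^{1/2},\qquad F\subset\Gamma\times(t-r^2,t).
\]
If $\eta$ is small, it follows that $\omega'(E\cap(\Gamma\times\R))\ge c_0$. A path that first leaves $\Om'$ at a point of $\pa\Om$ first leaves $\Om$ at the same moment. Hence $\omega^{(x_1,t)}(E)\ge c_0$.
\end{proof}

Together with Lemma \ref{L:epi} and \eqref{upper}, this shows that in cases (i) and (ii)
\begin{equation}\label{ahl}
c\,\fm(y,r)\le\mu(\Delta_r(\by))\le C\,\fm(y,r).
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:lip}]
Cover $\pa\Om$ by finitely many small balls, away from $x$, in which $\Om$ is an epigraph. Apply Proposition \ref{P:flux} with $Y=X$ and $J=1$ to the Green function, with time reversed. By \eqref{dynkin}, this gives $\omega^{\bx}\ll\mu$, the bound \eqref{L2}, and the boundedness of $P$ in the $C^{1,1}$ case. In that case $\int K^3d\mu=\iint K^2P\,d\sigma\,ds<\infty$.

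It remains to prove that $\omega^{\bx}(E)>0$ whenever $E\subset\pa\Om\times(0,t)$ and $\mu(E)>0$. We may assume that $E$ lies over one patch, in which $\Om=\{x_n>\psi(x')\}$. By the theorems of Rademacher, Lusin and Egorov, there is a compact $F\subset\R^{n-1}$ on which $\psi$ is uniformly differentiable with continuous gradient, and such that the part $E_1$ of $E$ lying over $F$ has $\mu(E_1)>0$. Whitney's theorem gives $\psi_0\in C^1$ with $|\psi-\psi_0|=o(\operatorname{dist}(\cdot,F))$ uniformly.

Let $\delta_F$ be the regularized distance to $F$. We can choose $\vartheta\in C^1[0,\infty)$, with $\vartheta(0)=\vartheta'(0)=0$, so that $\psi_1=\psi_0+\vartheta(\delta_F)\ge\psi$ near $F$. Then $\psi_1\in C^1$, and $\psi_1$ and $\nabla\psi_1$ agree with $\psi$ and $\nabla\psi$ on $F$. Let $\phi_1=x_n-\psi_1(x')$, and let $\mu_1$ be the analogue of $\mu$ for $\{\phi_1>0\}$. Then $\mu_1(E_1)=\mu(E_1)>0$.

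Near each boundary point where $X\phi_1\ne0$, the set $\{\phi_1>0\}$ is transversal. The proofs of Lemma \ref{L:epi} and \eqref{ahl} are local, so $\mu_1$ is doubling for $d_p$ near such points. These points carry $\mu_1$. By the Lebesgue differentiation theorem, $E_1$ has a density point $(y,s)$ with $s<t$ and $X\phi_1(y)\ne0$.

As $r\to0$, Lemma \ref{L:piece} applies at $(y,r)$ to the epigraph given by $\{\phi_1>0\}$, with $z=0$ and fixed $M,\rho$. Moreover,
\[
\mu_1\big((\Gamma\times(s-r^2,s))\setminus E_1\big)=o(\fm(y,r)).
\]
So $\omega^{(x_1,s)}(E)>0$ for some $x_1\in\Om$. Since $s<t$, the strong maximum principle gives $\omega^{\bx}(E)>0$.
\end{proof}

\section{Reverse H\"older inequalities for the Poisson kernel}\label{S:RH}

In all four cases of Theorem \ref{T:RH} the domain has exterior corkscrews. In (iv) this holds because $X$-balls are comparable to $d$-balls \cite[\S2]{GM}. So Lemma \ref{L:bour} is available, and so is \eqref{upper}.

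\begin{proof}[Proof of Theorem \ref{T:RH}, cases (i) and (ii)]
Take the map $\Phi$ of Theorem \ref{T:NSW} at $(y,r)$. Cover $\B_1\cap\Phi^{-1}(\pa\Om)$ by boundedly many balls $\B(z,\rho/4)$ as in Lemma \ref{L:epi}. Let $A=2A_0A_1$. For $\bx\notin C_{Ar}(\by)$, \eqref{cfms} allows us to use Corollary \ref{C:chart} with
\[
g=C\omega^{\bx}(\Delta_{Ar}(\by))/|B_d(y,r)| .
\]
Summing over the balls gives \eqref{RH} with $q=3$ in case (i), and with $q=2$ in case (ii).

By \eqref{ahl}, $\mu$ is doubling. Gehring's lemma in doubling spaces \cite{ZG} says that a weak reverse H\"older inequality, valid on all balls inside a given ball, improves to a larger exponent on a smaller concentric ball. After enlarging $A$, we obtain \eqref{RH} for some $q>3$, respectively $q>2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:RH}, case (iii)]
Write $\delta(x)=d(x,\pa\Om)$ and $\Delta^{\bx}=S\cap C_{A_2\delta(x)}(\bx)$, where $A_2$ is a large constant.

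\emph{Step 1.} We claim that there is $\eta>0$ such that, if $\delta(x)$ is small,
\begin{equation}\label{crit}
\mu(\Delta^{\bx}\setminus E)\le\eta\,\fm(x,\delta(x))\quad\Longrightarrow\quad\omega^{\bx}(E)\ge c .
\end{equation}
Let $y$ be a boundary point nearest to $x$, let $r=2\delta(x)$, and take $\Phi,\fp$ from Lemma \ref{L:poly}. Put $a=\Phi^{-1}(x)$. By Theorem \ref{T:NSW}(b) and the exterior corkscrew, there are $b\in\B_1$ and a fixed $c_1\in(0,1/4)$ such that $\fp>0$ on $\B(a,c_1)$ and $\fp<0$ on $\B(b,c_1)$. Rotate so that $a-b$ points in the direction $e_n$. On the disc $D=\{|u'-a'|<c_1/2\}$ define
\[
\psi(u')=\max\{u_n<a_n:\ \fp(u',u_n)=0\}\in(b_n,a_n-c_1/2).
\]

The function $\psi$ is semialgebraic, of complexity bounded in terms of $n$ and $\kappa$. Hence it is $C^1$ off a closed null set, and has boundedly many intervals of monotonicity on each coordinate line \cite{YC}. Thus $\int_D|\nabla\psi|\le C$. For a large fixed $M$, the set of points near which $\psi$ is $C^1$ with $|\nabla\psi|<M$ therefore fills half of $D$. This set is again semialgebraic of bounded complexity. So the $\epsilon$-neighborhood of its boundary has measure at most $C\epsilon$ \cite{Wo,YC}, and the set contains a disc $D'$ of fixed radius $\rho<c_1/2$.

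Let $z$ be the point of the graph above the center of $D'$, and let $U$ be the epigraph of an $M$-Lipschitz extension of $\psi|_{D'}$. By construction, $\fp>0$ on $\{u'\in D',\ \psi(u')<u_n\le a_n\}$. So Lemma \ref{L:piece} applies, with $\Gamma\subset\pa\Om$. If $A_2$ is large and $\eta$ is small, the hypothesis in \eqref{crit} gives $\omega^{(x_1,t-r^2)}(E)\ge c$.

Join $z+\ve_0e_n$ to $(z',a_n)$, and then to $a$, by two segments. A neighborhood of fixed size of this path lies in $\{\fp>0\}$. By Theorem \ref{T:NSW}(b), the points $x_1$ and $x$ are joined by a Harnack chain of bounded length at scale $r$. Harnack's inequality proves \eqref{crit}.

Taking $E=\varnothing$ and $x$ an interior corkscrew point gives the lower bound in \eqref{ahl}. So $\mu$ is doubling.

\emph{Step 2.} We pass from \eqref{crit} to \eqref{RH} by a probabilistic version of the argument of Bennewitz and Lewis \cite{BL}; for the classical heat equation see \cite{GH}. Set
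\[
\chi_{\bx}=\min\Big\{1,\Big(2-\frac{d_p(\bx,\cdot)}{A_2\delta(x)}\Big)_+\Big\},\qquad \hat\Delta^{\bx}=S\cap\{\chi_{\bx}>0\}.
\]
For relatively open $O\subset S$, the density
\[
D_O(\bx)=\int_O\chi_{\bx}\,d\mu\Big/\int_S\chi_{\bx}\,d\mu
\]
is continuous in $\Om\times\R$, and equals $1$ near each point of $O$. By \eqref{crit} we can fix $\eta_1\in(0,1)$ such that $\omega^{\bx}(\hat\Delta^{\bx}\setminus O)\ge c$ whenever $\delta(x)$ is small and $D_O(\bx)\le\eta_1$. Define
\[
O^*=O\cup\bigcup\{\hat\Delta^{\bx}:D_O(\bx)\ge\eta_1\}.
\]
The maximal theorem gives $\mu(O^*)\le C_1\mu(O)$, where we take $C_1\ge2$.

Write $\Delta_r=\Delta_r(\by)$. Suppose that $O\subset\Delta_{2r}$ and $\mu(O)\le\gamma\mu(\Delta_r)$ with $\gamma$ small. If $D_O(\bx)\ge\eta_1$, then $\hat\Delta^{\bx}$ meets $O$ and has measure at most $C\gamma\mu(\Delta_r)$. By doubling, $\delta(x)\le C\gamma^{\beta_1}r$ for a fixed $\beta_1>0$. So $\bx$ and $\hat\Delta^{\bx}$ lie within distance $C\gamma^{\beta_1}r$ of $O$.

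Now let $O_0\subset\Delta_r$ be open, with $\mu(O_0)=\gamma\mu(\Delta_r)$ and $0<\gamma\le\gamma_0$. Put $O_{j+1}=O_j^*$, and let $N$ be the largest integer with $C_1^N\gamma\le\gamma_0$. The successive displacements are bounded by a geometric series. So if $\gamma_0$ is a small constant, then for all $j\le N$ we have $O_j\subset\Delta_{2r}$ and $\{D_{O_j}\ge\eta_1\}\subset C_{3r}(\by)$.

Start the path at $\bx\notin C_{3r}(\by)$. If it meets $S$ in $O_j$, it must first pass through a point where $D_{O_j}=\eta_1$. From the first such point it meets $S$ in $O_{j+1}\setminus O_j$ with probability at least $c$. By the strong Markov property,
\[
\omega^{\bx}(O_{j+1}\setminus O_j)\ge c\,\omega^{\bx}(O_j).
\]
Hence $\omega^{\bx}(O_0)\le(1+c)^{-N}\omega^{\bx}(\Delta_{2r})$. By outer regularity, there is $\theta\in(0,1)$ such that
\[
\omega^{\bx}(F)\le C\big(\mu(F)/\mu(\Delta_r)\big)^\theta\omega^{\bx}(\Delta_{2r})\qquad\text{for all Borel }F\subset\Delta_r .
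\]
Applying this to the level sets of $K$ gives \eqref{RH} for every $q<1/(1-\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:RH}, case (iv)]
We use the barrier of Capogna, Garofalo and Nhieu, as recalled in \cite[proof of Lemma 4.2]{GM}. For $y'\in\pa\Om$ and small $R$, it is a function $b\in C(\overline\Om)$ with $\cL b=0$ in $\Om$, $0\le b\le Cd(\cdot,y')/R$, and $b\ge1$ outside $B_d(y',R)$.

Start the diffusion at $y''\in\Om$, and put $\delta=d(y'',y')$ and $\tau_R=\tau_{B_d(y',R)}$. Optional stopping gives $\PP(\tau_R<\tau_\Om)\le C\delta/R$. Decompose $\tau_r\wedge\tau_\Om$ according to the dyadic radii $R=2^{-j}r\ge\delta$, and use \eqref{exit}:
\[
\mathbb E(\tau_r\wedge\tau_\Om)\le C\delta^2+C\sum_RR^2\,\frac\delta R\le C\delta r .
\]
It follows that $\PP(\tau_r\wedge r^2<\tau_\Om)\le C\delta/r$.

Let $(y',s')\in\Delta_r(\by)$ and $\bx\notin C_{6A_0r}(\by)$. The symmetry of $p_\Om$ and the strong Markov property at the time $\tau_r\wedge r^2$ give
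\[
G(\bx;y'',s')\le C\,\frac{d(y'',y')}r\sup_{C_{3r}(\by)}G(\bx;\cdot).
\]
At noncharacteristic points, therefore, $K=|XG|\le Cr^{-1}\sup_{C_{3r}(\by)}G$. The characteristic points are $\mu$-null, and \eqref{cfms} gives \eqref{RH} with $q=\infty$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C:NTA}]
In an $NTA$ cylinder one has $\omega^{(x,T)}(\Delta_{2r}(\by))\le C\omega^{(x,T)}(\Delta_r(\by))$ for small $r$, uniformly for $\theta\le T-s\le T$; see \cite{FGGMN,Mu} and \cite[Theorem 6.6]{GM}. Insert this in \eqref{RH}. An $NTA$ domain has both corkscrews, so \eqref{ahl} holds in all four cases.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Lp}]
Extend $f$ by zero, and let
\[
\mathcal Mg(\by)=\sup_{r<R_1}\frac1{\fm(y,r)}\int_{\Delta_r(\by)}|g|\,d\mu .
\]
By \eqref{upper} and the Vitali covering lemma, $\mathcal M$ is bounded on $L^\infty(\mu)$ and of weak type $(1,1)$.

Let $\bx\in\Gamma_\alpha(\by_0)$ and $\delta=d(x,\pa\Om)$. Fix a small $r_1$, depending on $\alpha$. For $j\ge0$ with $2^j\delta\le r_1$, cover the set $S\cap\{2^j\delta\le d_p(\bx,\cdot)<2^{j+1}\delta\}$ by boundedly many $\Delta_\rho$ centered in it, with $\rho=2^j\delta/(4A)$. For each of them, \eqref{decay} gives $\omega^{\bx}(\Delta_{A\rho})\le C2^{-j\beta}$. By H\"older's inequality and \eqref{RH},
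\[
\int_{\Delta_\rho}K|f|\,d\mu\le C2^{-j\beta}\,\mathcal M(|f|^{q'})(\by_0)^{1/q'} .
\]
The rest of $S_T$ is covered by boundedly many $\Delta_\rho$ with $\rho=r_1/(4A)$, and contributes at most $C\|f\|_{L^{q'}}$. Hence
\[
N_\alpha H_f\le C\mathcal M(|f|^{q'})^{1/q'}+C\|f\|_{L^{q'}},
\]
and \eqref{NT} follows for $p>q'$.

For $f\in C_c(S_T)$, \eqref{decay} shows that $H_f$ attains its boundary values continuously. The general assertions follow by density, using \eqref{NT} at the lateral boundary and the bound $|H_f(x,t)|\le C\|f1_{\{s<t\}}\|_{L^{q'}}$, which is locally uniform in $x$.
\end{proof}

\section{Sharpness}\label{S:sharp}

In both examples $x'=(x_1,x_2)$.

\begin{proof}[Proof of Theorem \ref{T:sharp}(a)]
We use Jerison's paraboloids \cite{J}. Let $X_1=\pa_1+2x_2\pa_3$ and $X_2=\pa_2-2x_1\pa_3$. On functions of $\varrho=|x'|^2$ and $x_3$,
\[
-\cL=4\varrho\big(\pa_\varrho^2+\varrho^{-1}\pa_\varrho+\pa_3^2\big).
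\]
Write $\varrho=R\sin\vartheta$ and $x_3=R\cos\vartheta$. For $0<\lambda<1/2$ let $h=R^\lambda P_\lambda(\cos\vartheta)$, where $P_\lambda$ is the Legendre function. Then $\cL h=0$ for $\vartheta<\pi$. Since $P_\lambda(\cos\vartheta)\to-\infty$ as $\vartheta\to\pi$, it has a first zero $\vartheta_\lambda<\pi$, and this zero is simple. Thus $h>0$ in the paraboloid $\Pi=\{x_3>|x'|^2\cot\vartheta_\lambda\}$ and $h=0$ on $\pa\Pi$. On $\pa\Pi$ near $0$,
\[
|Xh|\approx|x'|^{2\lambda-1},\qquad W\approx|x'| .
\]
Let $\Om$ be a bounded smooth domain that agrees with $\Pi$ near $0$.

To compare $G$ with $h$ we build a subsolution. We have $-\cL(hR)=8(1+\lambda)h\sin\vartheta$. Let $0\le\chi(\vartheta)\le1$ be smooth, equal to $1$ near $0$ and to $0$ near $\vartheta_\lambda$. The function $-\cL(h\varrho\chi)/h$ is continuous, bounded, depends only on $\vartheta$, and equals $4$ at $\vartheta=0$. So for small $\epsilon>0$ the function $g=R+\epsilon\varrho\chi$ satisfies $0\le g\le2R$ and $-\cL(hg)\ge c_0h$ in $\Pi$, with $c_0>0$. Therefore
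\[
w(y,\theta)=h\,(g+c_0\theta-2R_0)
\]
satisfies $\pa_\theta w+\cL w\le0$. It vanishes on $\pa\Pi$, and $w(\cdot,0)\le0$ on $\{R\le R_0\}$.

Fix $\bx=(x,t)$, take $R_0<c_0t/10$ small, and let $v(y,\theta)=p_\Om(x,y,t/2+\theta)$ for $0\le\theta\le4R_0/c_0$. The points of $\pa\Pi\cap\{R=R_0\}$ are noncharacteristic. So Hopf's lemma gives $v\ge ch$ on $\Pi\cap\{R=R_0\}$. By the maximum principle, $v\ge cw$ in $\Pi\cap\{R<R_0\}$. In particular, $v\ge ch$ there for $3R_0/c_0\le\theta\le4R_0/c_0$.

Hence $K=|XG|\ge c|x'|^{2\lambda-1}$ near the origin, during a time interval contained in $(0,t)$. So $K\notin L^q(d\sigma\times ds)$ if $q(1-2\lambda)\ge2$, and $K\notin L^q(\mu)$ if $q(1-2\lambda)\ge3$. Choose $\lambda$ small. The last assertion of (a) follows by duality.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:sharp}(b)]
Take $X=\{\pa_1,\pa_2,\pa_3,x_3^4\pa_4\}$, and a bounded smooth domain that agrees with $\{x_4>|x'|^2x_3\}$ near $0$. Both \eqref{RH} and \eqref{NT} are invariant under time translations and under the dilations $(rx',rx_3,r^5x_4,r^2t)$. For small $r$ we may therefore work, on any fixed bounded set, with
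\[
\Om_r=\{r^2x_4>|x'|^2x_3\}.
\]
In the box $\mathcal B=\{|x'|<1\}\times(-2,-1)^2$, the complement of $\Om_r$ is the tube $|x'|\le r\sqrt{x_4/x_3}$. The set $F=(\pa\Om_r\cap\mathcal B)\times[-1,0]$ thus has $\mu(F)\le Cr$.

Start the path at $\bx_t=((\tfrac12,0,-\tfrac32,-\tfrac32),t)$, with $t\ge1$. Its component $x'$ is a planar Brownian motion, independent of $(x_3,x_4)$. With probability at least $c_t>0$, the pair $(x_3,x_4)$ stays in $(-2,-1)^2$ up to time $t+1$, and $x'$ stays in $\{1/4<|x'|<3/4\}$ up to time $t$. From that annulus, planar Brownian motion hits $\{|x'|\le r/2\}$ within unit time, before leaving the unit disc, with probability at least $c/\log(1/r)$. Indeed, the mean time that the killed motion spends in the small disc up to time $1$ is at least $cr^2$ when it starts in the annulus, and at most $Cr^2\log(1/r)$ from any starting point. Therefore
\begin{equation}\label{log}
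\omega^{\bx_t}(F)\ge c_t/\log(1/r).
\end{equation}

Fix $R$ with $F\subset\Delta_R(0,0)$, and fix $t>(AR)^2+1$. If \eqref{RH} held for some $q>1$, H\"older's inequality would give $\omega^{\bx_t}(F)\le Cr^{1/q'}$. This contradicts \eqref{log} as $r\to0$.

The boundary of $\Om_r$ also contains the graph $x_3=r^2x_4/|x'|^2$ over $\{1/2<|x'|<1,\ |x_4|<1\}$. Its $X$-perimeter is at least $c$. For a large fixed $\alpha$, the point $\bx_1$ belongs to $\Gamma_\alpha(\by)$ for every $\by$ in the product of this graph with $(-1,0)$. With $f=1_F$ we get $\|N_\alpha H_f\|_{L^p}\ge c/\log(1/r)$, while $\|f\|_{L^p}\le Cr^{1/p}$. So \eqref{NT} fails for every $p<\infty$.
\end{proof}

\end{document}
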